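# A short proof of the cubic lifespan bound for finite depth gravity water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrop-Griffiths, Ifrim and Tataru proved that two dimensional gravity waves of size $\epsilon$ over a flat bottom persist for a time $\epsilon^{-2}$, uniformly in the infinite depth limit. We give a short proof of this theorem, at the same regularity and with the same uniformity. No normal form transformation is computed, and the multilinear estimates reduce to the inequalities of Young and Cauchy–Schwarz.

## 1. Introduction

We consider irrotational water waves in two dimensions, with gravity $g$ and a flat bottom at depth $h$, in the holomorphic coordinates of [8]. Let $\mathcal T=-i\tanh(hD)$. A function $f$ on the line is *holomorphic* if $\Im f=-\mathcal T\Re f$. Such functions form a real algebra, because
$$f_1\mathcal Tf_2+f_2\mathcal Tf_1=\mathcal T[f_1f_2-\mathcal Tf_1\,\mathcal Tf_2].\tag{1.1}$$
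The projection $P$ onto them is given for real $f$ by $Pf=\frac12(1-i\mathcal T)f$ and $P[if]=\frac12(i-\mathcal T^{-1})f$.

The surface is parametrized by $\alpha+W$, and $Q$ is the trace of the complex velocity potential. Both are holomorphic, and they solve
$$\begin{cases}W_t+F(1+W_\alpha)=0,\\ Q_t+FQ_\alpha-g\mathcal TW+P|R|^2=0,\end{cases}\qquad F=P\Big[\frac{Q_\alpha-\bar Q_\alpha}{|1+\mathbf W|^2}\Big],\tag{1.2}$$
where $\mathbf W=W_\alpha$ and $R=Q_\alpha/(1+\mathbf W)$. We take $W,Q$ modulo real constants, and fix the gauge by $F\to0$ at $-\infty$. With $L=(D\coth hD)^{1/2}$, the spaces of holomorphic pairs are defined by
$$\|(w,r)\|_{\mathcal H}^2=2g\|\Im w\|_{L^2}^2+2\|L\Im r\|_{L^2}^2,\qquad \mathcal H^k=(h^{-2}+D^2)^{-k/2}\mathcal H.$$

Our aim is to reprove the cubic lifespan theorem [8, Theorem 2].

**Theorem 1.** *Let $g\lesssim h$, let $\epsilon$ be sufficiently small, and assume that at $t=0$*
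$$g^{-1}h^{-1}\|(W,Q)\|_{\mathcal H}+g^{-1}\|(\mathbf W,R)\|_{\mathcal H}+\|(\mathbf W_\alpha,R_\alpha)\|_{\mathcal H}\le\epsilon.\tag{1.3}$$
*Then (1.2) has a unique solution with $(W,Q)\in C(I;\mathcal H)$ and $(\mathbf W,R)\in C(I;\mathcal H^1)$ on $I=[-c_0\epsilon^{-2},c_0\epsilon^{-2}]$, and the left side of (1.3) is $O(\epsilon)$ on $I$. For each $k\ge0$,*
$$\|(\mathbf W,R)\|_{C(I;\mathcal H^k)}\lesssim_k\|(\mathbf W,R)(0)\|_{\mathcal H^k}+\epsilon h^{1-k}$$
*whenever the right side is finite. The constants depend on $g,h$ only through an upper bound for $g/h$. Neither $c_0$ nor the smallness threshold depends on $k$.*

In infinite depth, the absence of quadratic resonances was exploited by Wu [12], and the analogue of Theorem 1 is due to Hunter, Ifrim and Tataru [9]. Their proof uses the modified energy method of [10], and was refined paradifferentially in [1]. In finite depth there are resonances at frequency zero. The argument of [8] computes seven normal form symbols, expands them near the resonant lines, and checks that their singularities cancel in the energy. It then matches the result with quasilinear energies, built separately at three levels of regularity by means of BMO commutator bounds.

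We also use a modified energy, with three simplifications.

1. After a rescaling adapted to the data, a single $H^1$ norm controls everything. Multilinear terms can then be estimated from the absolute values of their symbols.
2. The equations reduce to a real $2\times2$ system. One change of variable symmetrizes it at every level of regularity.
3. The cubic correction is *defined* as the cubic energy flux divided by the resonance function. The quadratic terms of the equation show that this quotient has no singularities. The symmetrized equation shows that it decays at high frequency. Interpolating these two crude facts replaces all the expansions and the matching.

Several ingredients are borrowed. The variables $1/(1+\mathbf W)$ and $R$ are Dyachenko's [6], and the infinite depth form of (2.3) appears in [1]. Paradifferential symmetrization followed by a normal form is the strategy of [2, 3, 1]. Our weights and shear are versions of the conjugation and substitution in [9, 8]. Division by the resonance function is used for KdV in [5], and for Whitham type equations in [7], which also controls low frequencies by a conserved quantity. Comparing two computations of the same Taylor coefficient is in the spirit of [4]. The local theory follows Yudovich [13] and Majda [11].

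No result of [8] is used. Its large data local theorem is not reproved here, but the small data existence and uniqueness in Theorem 1 are.

Section 2 derives the real system and Section 3 symmetrizes it. Section 4 treats the resonances, Section 5 constructs the energy, and Section 6 proves the theorem. The multilinear bounds are in the Appendix.

## 2. Derivation of the equations

Until Section 6 we take $g=1$ and $h\ge1$, with all constants independent of $h$. Set
$$\tau(\xi)=\tanh h\xi,\qquad G=\mathcal T\partial_\alpha,\qquad S=1+\mathcal T^2,\qquad\omega=D/L.$$
These three operators have symbols $\xi\tau$, $\operatorname{sech}^2h\xi$ and $\xi/L=L\tau$. Each of $\ell=\tau,L,\omega,G$ satisfies $|(\xi\partial_\xi)^j\ell|\lesssim|\ell|$, and
$$|\omega|\le|\xi|^{1/2}\le L\lesssim\langle\xi\rangle^{1/2}.$$
We use the real unknowns $p,V$ defined by
$$\rho:=(1+\mathbf W)^{-1}=1-p+iz,\qquad z=\mathcal Tp,\qquad R=V-i\mathcal TV.$$
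We also write $q=\rho\bar R_\alpha=q_1+iq_2$, so that
$$q_1=(1-p)V_\alpha-zGV,\qquad q_2=(1-p)GV+zV_\alpha .$$

**Lemma 2.1.** *For $\mathbf W$ small in $H^1$, the system (1.2) is equivalent to*
$$D_tp+|\rho|^2V_\alpha=(1-p)M,\qquad D_tV=cz,\tag{2.1}$$
*where $D_t=\partial_t+b\partial_\alpha$, $\beta=b_\alpha$, and*
$$\begin{aligned}b&=2V-2Vp+2\mathcal T^{-1}[Vz],\\ M&=2q_1-\beta=2Vp_\alpha-2pV_\alpha+2\mathcal T^{-1}[pGV-VGp],\\ c&=1+S\Re\mathbf W+a,\qquad a=2VGV-G(V^2).\end{aligned}\tag{2.2}$$
*Moreover,*
$$D_t\rho=\rho(\beta-q),\qquad D_tR=i-ic\rho.\tag{2.3}$$

*Proof.* The field $\partial_t+F\partial_\alpha$ annihilates $\alpha+W$, so it commutes with $\rho\partial_\alpha$. The derivative of (1.2) is therefore equivalent to
$$\rho_t+F\rho_\alpha=\rho F_\alpha,\qquad R_t+FR_\alpha=\rho\,\partial_\alpha(\mathcal TW-P|R|^2).$$
Differentiation loses only real constants. Every term here is holomorphic, so these equations are equivalent to their real parts.

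Since $F=(i-\mathcal T^{-1})\Im(R\bar\rho)$, the function $b=F+\rho\bar R$ is real. Expanding and using (1.1) gives the formulas for $b$ and $M$. Substituting $F=b-\rho\bar R$ gives (2.3), once we note that
$$\mathcal T\mathbf W=i\mathbf W-iS\Re\mathbf W,\qquad\bar RR_\alpha-\partial_\alpha P|R|^2=-ia.$$
The last identity follows by differentiating (1.1) with $f_1=f_2=V$. Finally $\beta-q=\bar q-M$, so (2.1) is the real part of (2.3). ∎

## 3. The paradifferential equation

### 3.1. Notation

Let $\|f\|_r$ be the $H^r$ norm and let $|f|_r=\|\langle\xi\rangle^r\hat f\|_{L^1}$. Then $|f|_r\lesssim\|f\|_{r'}$ for $r'>r+\frac12$. Set
$$u=(u_1,u_2)=(p,LV),\qquad N_r=\|u\|_r.$$
We fix $s\ge1$ and let constants depend on $s$. We assume $N_1\le\delta_0$, a small absolute constant which keeps $\rho$ and $c$ within $\frac12$ of $1$.

Fix smooth even cutoffs $\phi,\chi$. The first equals $1$ near $0$ and is supported in $[-\frac1{10},\frac1{10}]$. The second vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. The paraproduct $T_fw$ has symbol $\phi(\xi/\eta)$, where $\xi,\eta$ are the frequencies of $f,w$. In particular $T_1w=w$. Put
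$$\mathbf D=\partial_t+T_b\partial_\alpha,\qquad\mathcal I=\chi(D)(i\omega)^{-1},\qquad\nu=-SV_\alpha.$$
For a bilinear expression, $\mathrm{lo}$ and $\mathrm{hi}$ are the smaller and the larger absolute input frequency.

We use the following classes of functions of $u$. The bounds are required for $r=1$ and $r=s$.

- $\mathcal Q^k$ consists of those $f$ with $\|f\|_{r-k}\lesssim N_1N_r$.
- $\mathcal O^k$ consists of sums $\ell(D)u+f$, with $|\ell|\lesssim\langle\xi\rangle^k$ and $f\in\mathcal Q^k$.
- $\mathcal R$ consists of sums $B(u,u)+f$, with $\|f\|_r\lesssim N_1^2N_r$ and
$$|B|\lesssim\langle\mathrm{lo}\rangle\langle\mathrm{hi}\rangle^{-1/2}.\tag{3.1}$$

We write $\equiv$ for equality modulo $\mathcal R$. The *size* of a multilinear expression is the absolute value of its symbol, multiplied by $\langle\xi_j\rangle^{k}$ for each argument in $\mathcal O^k$. Here $V$ is read as $L^{-1}u_2$, and $b$ as $\partial_\alpha^{-1}\beta$. By Lemma A.1, a bilinear expression whose size obeys (3.1) lies in $\mathcal R$. This includes terms of size $O(\langle\mathrm{hi}\rangle^{1/2})$ with comparable input frequencies, and terms of bounded size with bounded frequencies.

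The function $b$ is bounded, though not uniformly in $h$, and $\hat b$ is singular at the origin. Every expression in $b$ that we estimate vanishes when $b$ is constant, and is estimated through $\beta$. The Fourier computations are justified by replacing $b$ with $b(0)+\int_0^\alpha\chi(D/\delta)\beta$ and letting $\delta\to0$.

### 3.2. Paralinearization

In the rest of this section we freely use the calculus of Lemma A.2 and the bounds of Lemma A.3.

**Proposition 3.1.** *The system (2.1) has the form*
$$\mathbf Du_1+T_{|\rho|^2}i\omega u_2\equiv-2T_{q_2}\mathcal Tu_1,\qquad\mathbf Du_2+T_ci\omega u_1\equiv-\tfrac32T_\beta u_2.$$

*Proof.* The term $(b-T_b)p_\alpha$ has size $O(\langle\xi\rangle^{1/2}|\eta/\xi|)$ and is supported in $|\xi|\gtrsim|\eta|$. Hence it lies in $\mathcal R$. Modulo $\mathcal Q^{-1/4}$ we have $|\rho|^2-1=-2T_{1-p}p+2T_zz$. Using (A.1) for $M$,
$$\begin{aligned}\mathbf Dp+T_{|\rho|^2}V_\alpha&\equiv-T_{V_\alpha}(|\rho|^2-1)+T_{1-p}M\\&\equiv2T_{(1-p)V_\alpha}p-2T_{zV_\alpha}z-2T_{(1-p)V_\alpha}p-2T_{(1-p)GV}z.\end{aligned}$$
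The last line equals $-2T_{q_2}z$, which gives the first equation.

Now apply $L$ to the equation for $V$. Since $\eta L'(\eta)/L(\eta)=\frac12+O(\langle\eta\rangle^{-1})$,
$$L\mathbf DV\equiv\mathbf Du_2+\tfrac12T_\beta u_2.$$
As a form in $(\beta,u_2)$, the term $L(b-T_b)V_\alpha$ has the bounded symbol $(1-\phi(\xi/\eta))L(\xi+\eta)\omega(\eta)/\xi$. Only the region $|\eta|\ll|\xi|$, $|\xi|\ge2$ matters modulo $\mathcal R$, and so this term is $\equiv T_{V_\alpha}\mathcal I\beta$. From $\beta=2q_1-M$ we get
$$\mathcal I\beta=2T_{1-p}\chi(D)u_2-2T_z\mathcal T\chi(D)u_2\quad\text{modulo }\mathcal Q^{-1/4}.$$
Finally, $L(cz)\equiv-T_ci\omega u_1+T_zLa$, because $S$ is smoothing. Using (A.1) for $La$,
$$\mathbf Du_2+T_ci\omega u_1+\tfrac12T_\beta u_2\equiv-2T_{(1-p)V_\alpha}u_2+2T_{zV_\alpha}\mathcal Tu_2+2T_{zGV}u_2-2T_{zV_\alpha}\mathcal Tu_2.$$
The right side is $-2T_{q_1}u_2\equiv-T_\beta u_2$. ∎

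### 3.3. Symmetrization

The norm $N_1$ does not control $\beta$ in $L^\infty$, so the contribution of $\beta$ to the $H^s$ energy has to cancel exactly. To arrange this, set
$$w_1=|\rho|^{2s}c^{1/4},\qquad w_2=|\rho|^{2s+1}c^{-1/4},\qquad\lambda=|\rho|c^{1/2},\qquad\gamma=-\lambda^{-1}(q_1+\tfrac14\nu),$$
$$v_1=T_{w_1}u_1,\qquad v_2=T_{w_2}u_2+T_\gamma\mathcal Iv_1.\tag{3.2}$$

**Proposition 3.2.** *We have $v-u\in\mathcal Q^0$, and*
$$\begin{aligned}\mathbf Dv_1+T_\lambda i\omega v_2&\equiv(s-\tfrac12)T_\beta v_1-2T_{q_2}\mathcal Tv_1,\\ \mathbf Dv_2+T_\lambda i\omega v_1&\equiv(s-\tfrac12)T_\beta v_2.\end{aligned}\tag{3.3}$$

*Proof.* The first claim follows from Lemma A.1(a). By (2.3), $D_t\log|\rho|=\frac12(\beta-M)$. Thus, up to errors which are $O(N_1^2)$ in the norm $|\cdot|_0$,
$$D_t\log w_1=s\beta+\tfrac14\nu,\qquad D_t\log w_2=(s+\tfrac12)\beta-\tfrac14\nu,\qquad\lambda\gamma=-\tfrac12\beta-\tfrac14\nu.$$
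Let $\tilde v_2=T_{w_2}u_2$. Since $w_1|\rho|^2/w_2=w_2c/w_1=\lambda$, Proposition 3.1 gives
$$\begin{aligned}\mathbf Dv_1+T_\lambda i\omega\tilde v_2&\equiv T_{s\beta+\nu/4}v_1-2T_{q_2}\mathcal Tv_1,\\ \mathbf D\tilde v_2+T_\lambda i\omega v_1&\equiv T_{(s-1)\beta-\nu/4}\tilde v_2.\end{aligned}$$
The shear in (3.2) equalizes the two real coefficients. In the first equation it adds $T_\lambda i\omega T_\gamma\mathcal Iv_1\equiv T_{\lambda\gamma}v_1$. In the second it adds
$$\mathbf DT_\gamma\mathcal Iv_1\equiv T_{D_t\gamma}\mathcal Iv_1+T_\gamma\mathbf D\mathcal Iv_1\equiv-T_{\lambda\gamma}\tilde v_2.$$
Here $T_{D_t\gamma}\mathcal Iv_1\in\mathcal R$ by Lemmas A.3(d) and A.1(b), and $\mathbf D\mathcal Iv_1+\mathcal IT_\lambda i\omega\tilde v_2\in\mathcal Q^{-1/4}$ by the first equation. As $v_2-\tilde v_2\in\mathcal Q^{-1/4}$, we obtain (3.3). ∎

Define $v_\pm=(v_1\pm v_2)/\sqrt2$, and $u_\pm$ likewise. By Lemma A.1(a), a term of size $O(\langle\mathrm{lo}\rangle^{1/2})$ lies in $\mathcal Q^{1/8}$. So (3.3) also implies the cruder equation
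$$(D_t\pm\lambda i\omega)v_\pm\in\mathcal Q^{1/8}.\tag{3.4}$$

## 4. The resonance analysis

We write cubic forms as
$$C(u,u,u)=\sum_{\sigma\in\{\pm\}^3}\int_{\xi_1+\xi_2+\xi_3=0}C_\sigma(\xi)\prod_j\hat u_{\sigma_j}(\xi_j),$$
with symbols symmetric in the pairs $(\sigma_j,\xi_j)$. For such forms, $\mathrm{lo}$ and $\mathrm{hi}$ are the smallest and the largest of the $|\xi_j|$. Differentiation along the linear flow multiplies the symbol by $-i\Phi$, where
$$\Phi=\sigma_1\omega(\xi_1)+\sigma_2\omega(\xi_2)+\sigma_3\omega(\xi_3).$$
We say that $K\in\Sigma(w)$ if, away from the lines $\xi_j=0$,
$$|(\partial_i-\partial_j)^nK|\lesssim w\,\min(|\xi_i|,|\xi_j|)^{-n},\qquad i\ne j,\quad n=0,1,2.$$
These classes respect products, and quotients by symbols $K\in\Sigma(|K|)$.

**Lemma 4.1.** *Let $|\xi_1|=\mathrm{lo}$ and $\mathrm{hi}\ge1/h$. Then $|\Phi|\approx\omega(\mathrm{lo})$ if $\sigma_2=\sigma_3$, and $|\Phi|\approx\omega(\mathrm{hi})$ otherwise. In both cases $\Phi\in\Sigma(|\Phi|)$.*

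*Proof.* The absolute frequencies are $x\le y\le x+y$, and $\xi_2\xi_3<0$. Both $L$ and $\omega$ increase on $(0,\infty)$. If $\sigma_2\ne\sigma_3$, then $|\Phi|\ge\omega(x+y)$. Otherwise either $|\Phi|\ge\omega(x)$, or
$$|\Phi|=\omega(x)+\omega(y)-\omega(x+y)\ge\omega(x)\Big(1-\frac{L(x)}{L(x+y)}\Big)\gtrsim\omega(x).$$
The last step uses $\sup_{\xi\ge1/h}L(\xi/2)/L(\xi)<1$, where the supremum is independent of $h$. The upper bounds follow from $\omega(\xi_2)+\omega(\xi_3)\in\Sigma(\mathrm{lo}/L(\mathrm{hi}))$. ∎

Frequencies below $1/h$ will be controlled by the conserved energy. Accordingly we put $m(\xi)=\chi(h\xi)\langle\xi\rangle^s$.

**Lemma 4.2.** *The cubic part $C_0$ of $\frac d{dt}\|m(D)u\|_0^2$ satisfies $C_0/\Phi\in\Sigma(\langle\mathrm{hi}\rangle^{2s})$.*

*Proof.* To second order, (2.1) reads
$$p_t+V_\alpha=2\mathcal T^{-1}[pGV-VGp],\qquad V_t-\mathcal Tp=-2VV_\alpha+(Sp)\mathcal Tp.$$
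Let $\zeta=\xi+\eta$. The interactions $(u_2,u_1)\to u_1$, $(u_2,u_2)\to u_2$ and $(u_1,u_1)\to u_2$ have the respective symbols
$$B_1=2i\frac{G(\xi)-G(\eta)}{L(\xi)\tau(\zeta)},\qquad B_2=-\frac{i\zeta L(\zeta)}{L(\xi)L(\eta)},\qquad B_3=-iL(\zeta)S(\xi)\tau(\eta).$$
In $C_0$ they are multiplied by $m^2(\zeta)$, so we may assume $|\zeta|\ge1/h$. Then $|\tau(\zeta)|\approx1$ and $L(\zeta)\approx|\omega(\zeta)|$. By Lemma 4.1, all contributions to the $B_j$ which lie in $\Sigma(\omega(\mathrm{lo}))$ are acceptable.

Suppose that $|\xi|\approx|\eta|$. As $G$ is even, $G(\xi)-G(\eta)\in\Sigma(|\zeta|)$. All three symbols then lie in $\Sigma(|\omega(\zeta)|)$, and we are done.

Suppose instead that the input frequencies are $\theta,\eta$, with $|\theta|\ll|\eta|$. Replacing $\zeta$ by $\eta$ makes a relative error in $\Sigma(|\theta/\eta|)$. So, modulo $\Sigma(|\omega(\theta)|)$,
$$B_1(\theta,\eta)=2B_2(\theta,\eta)=-\frac{2i\eta}{L(\theta)},\qquad B_1(\eta,\theta)=2i\omega(\eta),$$
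$$B_3(\theta,\eta)=-iS(\theta)\omega(\eta),\qquad B_3(\eta,\theta)=0.$$
For the last entry we used $L(\eta)S(\eta)\lesssim h^{-1/2}\le L(\theta)$. Thus the low frequencies act on the high ones through the operator
$$-2V\partial_\alpha+\begin{pmatrix}0&2p\\-Sp&0\end{pmatrix}i\omega.$$
In the variables $u_\pm$, its off-diagonal entries lie in $\Sigma(|\omega(\eta)|)$. They are acceptable by the second case of Lemma 4.1.

The diagonal entries are combinations of the symbols $\pi(\eta)=\eta/L(\theta)$ and $\pi(\eta)=\omega(\eta)$, with coefficients depending only on $\theta$ and lying in $\Sigma(1)$. These symbols are *odd* in $\eta$. Symmetrizing in the two high frequency factors therefore replaces $m^2(\zeta)\pi(\eta)$ by
$$\tfrac12\big[m^2(\zeta)\pi(\eta)-m^2(\eta)\pi(\zeta)\big]\in\Sigma\big(|\theta/\eta|\,|\pi(\eta)|\langle\eta\rangle^{2s}\big).\tag{4.1}$$
In both cases $|\theta/\eta||\pi(\eta)|\le|\omega(\theta)|$, as required. ∎

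## 5. The modified energy

**Proposition 5.1.** *For each $s\ge1$ there is a functional $E^s(u)$, defined for $N_1\le\delta_0$, with the following properties.*

*(i) Norm equivalence: $E^1=\|m(D)u\|_0^2+O(N_1^3)$, and $|E^s|\lesssim N_s^2\lesssim E^s+C_sN_0^2$.*

*(ii) Cubic energy estimate: for smooth solutions of (2.1), $|\frac d{dt}E^s|\lesssim N_1^2N_s^2$.*

The functional is
$$E^s=\|m(D)v\|_0^2+K(v,v,v),$$
with a cubic form $K$ which we now construct.

### 5.1. The cubic flux

**Lemma 5.2.** *There is a real cubic form $C$ such that*
$$\frac d{dt}\|m(D)v\|_0^2=C(v,v,v)+O(N_1^2N_s^2),\qquad|C|\lesssim\langle\mathrm{lo}\rangle\langle\mathrm{hi}\rangle^{2s-1/2}.\tag{5.1}$$

*Proof.* By Cauchy–Schwarz in the lowest frequency, a symbol as in (5.1) satisfies
$$\int|C|\,|\hat f_1\hat f_2\hat f_3|\lesssim\sum_{\text{permutations}}\|f_1\|_1\|f_2\|_s\|f_3\|_s.\tag{5.2}$$
Its arguments may therefore be changed by elements of $\mathcal Q^0$.

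Pair (3.3) with $m^2v$. The terms in $\mathcal R$ are acceptable by (3.1). The terms $T_\lambda i\omega$ (in the variables $v_\pm$) and $T_{q_2}\mathcal T$ contain odd multipliers. As in (4.1), each gains a factor $\theta/\eta$ upon symmetrization, where $\theta$ is the frequency of the coefficient. They are therefore acceptable, and the constant part of $\lambda$ contributes nothing.

For $|\eta|\ge2$, the symmetrized symbol of $T_b\partial_\alpha$ is
$$\frac i2\Big[m^2(\zeta)\eta\,\phi(\theta/\eta)-m^2(\eta)\zeta\,\phi(\theta/\zeta)\Big]=i\theta\,m^2(\eta)\Big[(s-\tfrac12)\phi(\theta/\eta)+O\big(\langle\theta\rangle/\langle\eta\rangle\big)\Big].$$
Its main part cancels that of $(s-\frac12)T_\beta$, and the remainder is acceptable. For $|\eta|\le2$ the symbol is $O(|\theta|)$, which is also acceptable. ∎

### 5.2. The correction

Define $K=C/(i\Phi)$. This is again a real form.

**Lemma 5.3.** *For $i\neq j$,*
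$$|K|+\min(|\xi_i|,|\xi_j|)\,|(\partial_i-\partial_j)K|\lesssim\kappa:=\langle\mathrm{hi}\rangle^{2s-1/8}\langle\mathrm{lo}\rangle^{3/8}\,\mathrm{lo}^{-1/4}.$$

*Proof.* Let $E_3$ be the cubic part of $\|m(D)v\|_0^2$, viewed as a functional of $u$. By (3.2), the quadratic part of $v$ has symbols
$$\phi(\xi/\eta)\ell(\xi),\qquad\phi(\xi/\eta)\ell(\xi)\omega(\xi)\chi(\eta)/\omega(\eta),$$
where $\ell$ is a combination of $1$ and $S$. Hence $E_3\in\Sigma(\langle\mathrm{hi}\rangle^{2s})$.

The relation (5.1) holds for every small smooth $u$, with the time derivative computed from the equation. Comparing cubic Taylor coefficients gives $C=C_0-i\Phi E_3$. Thus $K$ is supported in $\mathrm{hi}\ge1/h$, and Lemma 4.2 shows that
$$K\in\Sigma(\langle\mathrm{hi}\rangle^{2s}).$$
On the other hand, (5.1) and Lemma 4.1 give
$$|K|\lesssim\langle\mathrm{hi}\rangle^{2s}\Theta,\qquad\Theta=\langle\mathrm{lo}\rangle^{3/2}\,\mathrm{lo}^{-1}\langle\mathrm{hi}\rangle^{-1/2}.$$
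On a unit interval, Landau's inequality reads
$$\|f'\|_\infty\lesssim\|f\|_\infty+\|f\|_\infty^{1/2}\|f''\|_\infty^{1/2}.$$
Apply it, rescaled, on a segment of length $\frac12\min(|\xi_i|,|\xi_j|)$ in the direction $e_i-e_j$. Along this segment each frequency keeps its order of magnitude. We obtain the bound $\langle\mathrm{hi}\rangle^{2s}\min(1,\Theta)^{1/2}$, which is at most $\langle\mathrm{hi}\rangle^{2s}\Theta^{1/4}=\kappa$. ∎

Since $\langle\xi\rangle^{-1}|\xi|^{-1/2}$ is integrable, Young's inequality gives, in the region $|\xi_1|=\mathrm{lo}$,
$$\int\kappa\,|\hat f_1\hat f_2\hat f_3|\lesssim\|f_1\|_{7/8}\|f_2\|_{s-r_2}\|f_3\|_{s-r_3},\qquad r_2+r_3=\tfrac18.\tag{5.3}$$
In particular, if $f\in\mathcal Q^{1/8}$, then the $\kappa$-form of $(f,v,v)$ is $O(N_1^2N_s^2)$ in every frequency region.

**Lemma 5.4.** $\frac d{dt}K(v,v,v)=-C(v,v,v)+O(N_1^2N_s^2)$.

*Proof.* We use (3.4). The linear flow gives $-C(v,v,v)$, and the right side of (3.4) is handled by (5.3). It remains to consider the terms $f\,i\pi_\sigma(D)v_\sigma$ in the two cases
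$$(f,\pi_\sigma,\mu)=(b,\ \xi,\ 1),\qquad(f,\pi_\sigma,\mu)=(\lambda-1,\ \sigma\omega,\ \tfrac12).$$
In both cases $\pi_\sigma(0)=0$ and $|\pi_\sigma(\xi)-\pi_\sigma(\xi')|\lesssim|\xi-\xi'|^\mu$.

Let $\theta$ be the frequency of $f$, so that $\theta+\xi_1+\xi_2+\xi_3=0$, and assume $|\xi_1|\le|\xi_2|\le|\xi_3|$. Let $K_j,\kappa_j,C_j$ denote values at the point $\xi+\theta e_j$. Up to a constant factor, the quartic symbol is $U=\sum_j\pi_{\sigma_j}(\xi_j)K_j$. We claim that
$$|U|\lesssim\sum_j\min(|\theta|,|\xi_j|)^\mu\kappa_j+\mathbf 1_{\mu=1/2}\,|C_3|.\tag{5.4}$$
This is immediate if $|\xi_3|\le4|\theta|$. Otherwise write
$$\begin{aligned}U={}&\sum_{j=1,2}\pi_{\sigma_j}(\xi_j)(K_j-K_3)+\big[\pi_{\sigma_3}(\xi_3)-\pi_{\sigma_3}(\xi_3+\theta)\big]K_3\\&+\big[\pi_{\sigma_1}(\xi_1)+\pi_{\sigma_2}(\xi_2)+\pi_{\sigma_3}(\xi_3+\theta)\big]K_3.\end{aligned}$$
The last bracket is $0$ in the first case and $\Phi$ in the second, and $|\Phi K|=|C|$. The middle term is $O(|\theta|^\mu\kappa_3)$. In the first sum, we use the triangle inequality if $|\xi_j|\le4|\theta|$. If $|\xi_j|>4|\theta|$, Lemma 5.3 gives $|K_j-K_3|\lesssim|\theta/\xi_j|\kappa_3$. This proves (5.4).

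Now apply the symbol $\min(|\theta|,|\xi|)^\mu$ to $|\hat f|$ and $|\hat v|$. The result has size $O(\langle\mathrm{lo}\rangle^{1/2})$, so it lies in $\mathcal Q^{1/8}$ and (5.3) applies. For the term $C_3$, use (5.2) and the fact that the convolution of $|\widehat{\lambda-1}|$ and $|\hat v|$ defines an element of $\mathcal Q^0$. ∎

*Proof of Proposition 5.1.* Part (ii) is the sum of Lemmas 5.2 and 5.4. By (5.3),
$$|K(v,v,v)|\lesssim N_1N_{s-1/8}N_s.$$
This gives the upper bound in (i) and the statement about $E^1$.

For the lower bound, we invert (3.2):
$$u_j=T_{1/w_j}v_j+f_j,\qquad\|f_j\|_s\lesssim N_{s-1/4}.\tag{5.5}$$
Indeed $|\gamma|_{-1/4}+|w_j^{\pm1}-1|_{1/4}\lesssim N_1$, and the symbol of $T_{1/w_j}T_{w_j}-1$ vanishes unless one coefficient has frequency $\gtrsim$ that of the argument. Hence
$$N_s^2\lesssim E^s+C_sN_{s-1/8}N_s,$$
and interpolation between $N_0$ and $N_s$ finishes the proof. No smallness depending on $s$ was used. ∎

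## 6. Proof of the main result

*1. Scaling.* For general $g,h$, let
$$n_k=h^{-1-k}\|(W,Q)\|_{\mathcal H}+\|(\mathbf W,R)\|_{\mathcal H^k}.$$
At $t=0$ we have $n_0\le g\epsilon$ and $n_1\lesssim\epsilon$. For nonzero data, set $\Lambda=n_1(0)/n_0(0)\ge h^{-1}$ and $t_0=(g\Lambda)^{-1/2}$. Then
$$(\Lambda W,\ \Lambda^2t_0Q)(t_0t,\alpha/\Lambda)$$
solves (1.2) with gravity $1$ and depth $\Lambda h\ge1$. This transformation multiplies $n_k$ by $g^{-1/2}\Lambda^{1/2-k}$. The new data therefore have $n_0=n_1=\epsilon_1$, where, in terms of the old data,
$$\epsilon_1=(n_0n_1/g)^{1/2}\lesssim\epsilon,\qquad t_0\epsilon_1^{-2}=g^{1/2}n_0^{-1/2}n_1^{-3/2}\gtrsim\epsilon^{-2}.$$
It suffices to construct the solution in this normalization and to prove
$$n_k(t)\lesssim_kn_k(0),\qquad|t|\le c_1\epsilon_1^{-2},\qquad k=0\ \text{ or }\ k\ge1.\tag{6.1}$$
Indeed, in the original units $h^{-1-k}\|(W,Q)(0)\|_{\mathcal H}\lesssim\epsilon h^{1-k}$, and the range $0<k<1$ follows by interpolation. As $n_k$ is log-convex in $k$, our normalization gives $n_k(0)\ge\epsilon_1$ for $k\ge1$.

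*2. Low frequencies.* Let $e=h^{-1}\|(W,Q)\|_{\mathcal H}$. The physical energy
$$\frac12\int(\Im W)^2(1+\Re\mathbf W)+\Re Q\;G\Re Q\,d\alpha$$
is conserved, and it is comparable to $h^2e^2$. So $e(t)\approx e(0)$. Next,
$$\Re\mathbf W=L^2\Im W,\qquad\Re Q_\alpha=V+\Re(R\mathbf W).$$
Since $L\approx h^{-1/2}$ for $|\xi|\le2/h$, these identities imply
$$\|(1-\chi(hD))\Re\mathbf W\|_0\lesssim e,\qquad\|(1-\chi(hD))LV\|_0\lesssim e+\|\mathbf W\|_{L^\infty}\|LV\|_0.$$
For small solutions, the Moser estimate then gives
$$N_s+e\approx_sn_0+n_s,\qquad N_1\lesssim\|m(D)u\|_0+e,\tag{6.2}$$
with $s=1$ in the second bound. For fixed $h$, the same identities show that $u\in H^1$ determines $(W,Q)\in\mathcal H$ continuously.

*3. A priori bounds.* For a smooth solution, Proposition 5.1 and (6.2) yield
$$N_1(t)^2\lesssim\epsilon_1^2+N_1(t)^3+\Big|\int_0^tN_1^4\,dt'\Big|.$$
By continuity, $N_1\lesssim\epsilon_1$ for $|t|\le c_1\epsilon_1^{-2}$. On this interval, Proposition 5.1 and Gronwall's inequality give
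$$N_s(t)\lesssim_sN_s(0)+\epsilon_1\lesssim_sn_s(0).$$
This is (6.1). In the remaining two steps, constants may depend on $h$.

*4. Uniqueness.* Let $u,u'$ be solutions which are small in $H^1$, and let $\Delta$ denote differences. For $0<\delta\le\frac14$, Cauchy–Schwarz gives
$$\|f_1f_2\|_0\lesssim\delta^{-1/2}\|f_1\|_{1/2}\|f_2\|_\delta,\tag{6.3}$$
and the same bound holds for any bounded bilinear symbol. From (2.1),
$$\begin{aligned}D_t\Delta u_1+|\rho|^2i\omega\Delta u_2&=-p'_\alpha\Delta b-V'_\alpha\Delta(|\rho|^2)+\Delta((1-p)M),\\ D_t\Delta u_2+c\,i\omega\Delta u_1&=L(z'\Delta c-V'_\alpha\Delta b)-[L,b]\Delta V_\alpha+[L,c]\Delta z.\end{aligned}$$
Both right sides are $O(\delta^{-1/2}\|\Delta u\|_\delta)$ in $L^2$. This follows from (6.3) and three observations.

- The forms $M$ and $La$ have size $O(\mathrm{lo}^{1/2})$.
- On the Fourier side, the commutators are majorized by products of $\Delta u$ with $\beta$ and with $\langle D\rangle^{1/2}(c-1)$.
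- The function $\Delta b$ is $O(\|\Delta u\|_\delta)$ in $H^{1/2+\delta}+C^1_b$. Indeed, the quadratic part of $b$ has symbol $2\tau(\eta)/\tau(\zeta)-2$. For $|\zeta|\ge1$ this is bounded, and it is exponentially small when the frequency $\eta$ of $p$ dominates. At low frequency, $\mathcal T^{-1}$ maps $L^1$ into $C_b^1$.

Consider $X=\int c(\Delta u_1)^2+|\rho|^2(\Delta u_2)^2\,d\alpha$. In $X'$, the principal terms combine into the commutator $[i\omega,\lambda^2]$. This commutator and the terms containing $\beta$, $D_tc$, $D_t|\rho|^2$ are again covered by (6.3) and Lemma A.3. Interpolating with the $H^1$ bound gives $|X'|\lesssim\delta^{-1}X^{1-\delta/2}$, whence
$$X(t)^{\delta/2}\le X(0)^{\delta/2}+C|t|.\tag{6.4}$$
Letting $\delta\to0$ proves uniqueness for $|t|<1/C$, and we iterate. In the same way, $L^2$ convergence of the data implies convergence of the solutions in $C(I;L^2)$. Any competitor in the class of Theorem 1 is small near each time at which it agrees with our solution, so it is covered by this argument.

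*5. Existence.* For smooth data we use Friedrichs' scheme. Write (2.1) as $u_t=\mathcal N(u)$, let $J_n=\phi(D/n)$, and solve the ordinary differential equation $u_t=J_n\mathcal N(J_nu)$. By Proposition 3.1,
$$\mathcal N(u)=-bu_\alpha-(|\rho|^2i\omega u_2,\ c\,i\omega u_1)+O_{H^s}(N_2N_s).$$
For integer $s$, use the energies $\sum_{j\le s}\int c(\partial^ju_1)^2+|\rho|^2(\partial^ju_2)^2$, with coefficients evaluated at $J_nu$. The Leibniz rule and the bound $\|[J_n,f]\partial_\alpha\|_{L^2\to L^2}\lesssim\|f_\alpha\|_{L^\infty}$ show that their derivatives are at most $C(N_3)N_s^2$.

The approximations are therefore bounded in every $H^s$ on an interval determined by $N_3(0)$. They solve (2.1) up to errors $O(1/n)$, so they converge by the computation in Step 4. By Step 3, the resulting smooth solution extends to $|t|\le c_1\epsilon_1^{-2}$.

For data in $H^s$ with $s\ge1$, take the smooth solutions with data $J_nu(0)$. By Steps 3 and 4 they converge in $C(I;H^{s-1/16})$ to a solution satisfying (6.1).

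It remains to prove continuity in $H^s$. By (5.3), $K(v,v,v)$ is continuous in time and passes to the limit. Weak lower semicontinuity of the norm then gives $E^s(t)\le E^s(0)+C|t|$. Together with weak continuity, this shows that $v$ is continuous in $H^s$ at $t=0$. By (5.5), so is $u$, because the terms $f_j$ depend continuously on the weaker norm $H^{s-1/16}$. By uniqueness, any time may be taken as the initial time. This completes the proof of Theorem 1. ∎

## Appendix A. Multilinear estimates

### A.1. Harmonic analysis

**Lemma A.1.** *Let $r\ge1$. For parts (a) and (b), let $f_1$ be the factor with the lower frequency.*

*(a) If $|B|\lesssim\langle\mathrm{lo}\rangle^{3/8}\langle\mathrm{hi}\rangle^k$ with $k\le1$, then $\|B(f_1,f_2)\|_{r-k}\lesssim\|f_1\|_1\|f_2\|_r$.*

*(b) If $B$ satisfies (3.1), then $\|B(f_1,f_2)\|_r\lesssim\|f_1\|_1\|f_2\|_r$.*

*(c) Let a trilinear symbol be supported where $|\xi_1|\le|\xi_2|\approx|\xi_3|$, and satisfy $\langle\xi_1+\xi_2+\xi_3\rangle^r|B|\lesssim\langle\xi_3\rangle^{r+1/2}$. Then $\|B(f_1,f_2,f_3)\|_r\lesssim\|f_1\|_1\|f_2\|_1\|f_3\|_r$.*

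*Proof.* Part (a) is Young's inequality. Part (b) is Cauchy–Schwarz, since
$$\sup_\zeta\int_{|\eta|\ge|\zeta|/2}\langle\zeta\rangle^{2r}\langle\eta\rangle^{-2r-1}d\eta<\infty.$$
For (c), decompose $f_2,f_3$ into dyadic pieces $f_{2,j},f_{3,j'}$. Young's inequality bounds the norm by
$$|f_1|_0\sum_{|j-j'|\lesssim1}2^{j(r+1)}\|f_{2,j}\|_0\|f_{3,j'}\|_0,$$
and Cauchy–Schwarz concludes. ∎

By (a) and the Moser estimate, $\mathbb C+\mathcal O^0$ is an algebra which is stable under smooth functions and acts on $\mathcal O^{1/2}$ by multiplication.

A *coefficient* is an element of $\mathbb C+\mathcal O^0$ (order $0$) or of $\mathcal O^{1/2}$ (order $\frac12$). A multiplier has order $k$ if $|\ell|+|\xi\ell'|\lesssim\langle\xi\rangle^k$. The order of an expression is the sum of the orders of its factors. We set $T_w1=0$.

**Lemma A.2.** *Let $f,f'$ be coefficients and let $w\in\mathcal O^k$, with $k\ge-\frac12$.*

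*(a) If $f$ has order $0$, then $T_f\mathcal R\subset\mathcal R$. If $f$ has order $\frac12$, then $T_f\mathcal Q^{-1/4}\subset\mathcal R$. If $|f_0|_0\lesssim N_1^2$, then $T_{f_0}\mathcal O^0\subset\mathcal R$.*

*(b) In an expression of order at most $\frac12$ one may, modulo $\mathcal R$, replace $fw$ by $T_fw+T_wf$, commute multipliers with paraproducts, and replace $T_fT_{f'}$ by $T_{ff'}$.*

*(c) If $T_fw$ has order $0$, then $\mathbf DT_fw\equiv T_f\mathbf Dw+T_{D_tf}w$.*

*Proof.* Part (a) is Young's inequality, using $|f|_{-1/4}\lesssim N_1$ for $f\in\mathcal O^{1/2}$.

For (b), consider first a single replacement, of total order $\frac12$. The error $fw-T_fw-T_wf$ has comparable input frequencies. The commutator $[\ell,T_f]w$ gains a factor $|\xi/\eta|\lesssim\langle\xi\rangle/\langle\eta\rangle$. Both satisfy (3.1).

The symbol of $(T_fT_{f'}-T_{ff'})w$ vanishes when both coefficient frequencies are much smaller than the frequency $\eta$ of $w$. On its support the output frequency is comparable to $\eta$, so the two largest input frequencies are comparable. Hence Lemma A.1(c) applies.

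If the replacement is made in a subexpression of order $j\le\frac12$, the same arguments place the error in $\langle D\rangle^{j-1/2}\mathcal R$. The remaining multipliers and paraproducts map this into $\mathcal R$, as in (a).

For (c), let $\theta,\xi,\eta$ be the frequencies of $b,f,w$. The error has symbol $i$ times
$$(\xi+\eta)\,\phi\Big(\frac\theta{\xi+\eta}\Big)\phi\Big(\frac\xi\eta\Big)-\eta\,\phi\Big(\frac\xi{\theta+\eta}\Big)\phi\Big(\frac\theta\eta\Big)-\xi\,\phi\Big(\frac{\theta+\xi}\eta\Big).$$
This vanishes at $\theta=0$ and is $O(|\theta|)$. It also vanishes when $|\theta|,|\xi|\ll|\eta|$, and the output frequency is comparable to $\eta$. So Lemma A.1(c) applies again. ∎

### A.2. Bounds for the coefficients

**Lemma A.3.**

*(a) The forms $M$ and $La$ have size $O(\mathrm{lo}^{1/2})$. In particular $M\in\mathcal Q^{1/4}$ and $|M|_0\lesssim N_1^2$. Also $\rho-1,\,c-1\in\mathcal O^0$ and $q,\beta\in\mathcal O^{1/2}$.*

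*(b) We have*
$$M\equiv-2T_{V_\alpha}p-2T_{GV}z,\qquad La\equiv2T_{GV}u_2-2T_{V_\alpha}\mathcal Tu_2.\tag{A.1}$$

*(c) $|D_t\log c-\nu|_0\lesssim N_1^2$.*

*(d) $D_t\gamma=\ell(D)u+O_{L^2}(N_1^2)$, with $|\ell|\lesssim\langle\xi\rangle$.*

*Proof.* (a) As forms in $(V,p)$ and $(V,V)$ respectively, $M$ and $a$ have symbols
$$M=\frac{2i}{\tau(\zeta)}\Big[\eta\big(\tau(\zeta)-\tau(\eta)\big)-\xi\big(\tau(\zeta)-\tau(\xi)\big)\Big],\qquad A=G(\xi)+G(\eta)-G(\zeta).$$
Both are $O(\mathrm{lo})$. For $A$, this holds because $G$ is Lipschitz and $G(0)=0$. For $M$ with $|\xi|\ll|\eta|$, use $|\tau(\zeta)-\tau(\eta)|\lesssim|\xi/\eta||\tau(\zeta)|$, and argue symmetrically when $|\eta|\ll|\xi|$. When $|\xi|\approx|\eta|$, use
$$\frac{|G(\xi)-G(\eta)|}{|\tau(\zeta)|}\lesssim L(\zeta)^2|\tau(\xi)|\lesssim|\xi|.$$
The assertions now follow from $L\ge|\xi|^{1/2}$, Lemma A.1(a) and $\beta=2q_1-M$.

(b) By these symbol bounds, only the region $|\xi|\ll|\eta|$, $|\eta|\ge1$ contributes modulo $\mathcal R$, together with its mirror image in the case of $A$. There $\tau(\zeta)-\tau(\eta)=O(|\xi|\eta^{-2})$ and $\tau(\zeta)^{-1}=\tau(\eta)+O(\eta^{-2})$. Hence
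$$M=-2i\xi\big(1-\tau(\xi)\tau(\eta)\big)+O(|\xi/\eta|),\qquad A=G(\xi)-\xi\tau(\eta)+O(|\xi/\eta|),$$
which is (A.1).

(c) By (2.3),
$$D_t\Re\mathbf W=V_\alpha-\beta(1+\Re\mathbf W)=-V_\alpha+O_{L^2}(N_1^2).$$
We have $|Sf|_0\lesssim\|f\|_0$, and the symbol of $[b\partial_\alpha,S]$ is $O(\min(|\theta|,|\eta|))$. We also have $\int|\theta|^{2/3}|\hat b|\lesssim\|\beta\|_{1/2}$. Together these give $|D_tS\Re\mathbf W-\nu|_0\lesssim N_1^2$.

Next, $D_ta$ is the sum of $2A(cz,V)$ and a commutator. The first term is $O(N_1^2)$ in $|\cdot|_0$, by the bound on $A$. The commutator has symbol
$$i\xi\big[G(\xi)-G(\xi+\theta)-G(\xi+\eta)+G(\xi+\eta+\theta)\big]+(\xi\leftrightarrow\eta).$$
The bracket is $O(\min(|\theta|,|\eta|))$, and it is $O(|\theta\eta/\xi|)$ when $|\xi|\gg|\theta|+|\eta|$. So the symbol is bounded by the product of the two smallest frequencies, and hence by $|\theta\xi\eta|^{2/3}$. The commutator is therefore $O(N_1^3)$ in $|\cdot|_0$. Dividing by $c$ proves (c).

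(d) By (2.3), $D_tR_\alpha=-i(c\rho)_\alpha-\beta R_\alpha$ and $D_t\rho\in\mathcal O^{1/2}$. Now differentiate $\gamma$ by the product rule. Use (c), the bound for $[b\partial_\alpha,S]$, and the inclusion $H^{1/2}\cdot H^{1/2}\subset L^2$. ∎
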